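# Exact current large deviations across slow bonds in the symmetric simple exclusion process on an infinite line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric simple exclusion process (SSEP) on an infinite line feels a cluster of $\ell$ slow bonds when their rate is $\Gamma/\sqrt T$, with $T$ the measurement time. Saha, Jangid, Sharma and Sadhu recently proposed a variational formula for the current large deviations in this regime, based on an additivity ansatz. We show that this formula is not exact for any $\ell$ or $\Gamma$, and we derive the exact result rigorously from the microscopic dynamics. The scaled cumulant generating function is fixed by the boundary values of one scalar field, which obeys a heat equation coupled to its own time reversal. This gives a series with recursively computable coefficients that converges for all densities and all fugacities. For a single slow bond we also prove a dynamical phase transition in the probability of zero current and determine its threshold.

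**Keywords:** symmetric simple exclusion process, large deviations of current, slow bond, additivity principle, dynamical phase transition

## I. Introduction

The SSEP is one of the few interacting systems whose current large deviations can be computed out of equilibrium. They are known for a finite lattice between reservoirs [2,3], for the infinite lattice with a domain-wall initial state [4,5], and for the semi-infinite lattice [6,7]. The last two problems are non-stationary, and their solutions rely on integrability.

Much less is known when a few bonds are slow. For one slow bond, the equilibrium Gaussian fluctuations were found in [8], and a large deviation principle for the density on a ring was proved in [9]. For slowly coupled reservoirs, the stationary current statistics follows from additivity [10]. Non-stationary problems with slow boundaries have been treated by macroscopic fluctuation theory (MFT), at low orders or for independent particles [11,12].

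The closest work is that of Saha, Jangid, Sharma and Sadhu [1], which extends [7] to $\ell$ slow bonds on the infinite line. They construct an MFT action by heuristic coarse-graining. To optimize it, they assume that the fields next to the slow bonds are constant in time. This gives a variational formula for the scaled cumulant generating function (scgf).

In this article we obtain the scgf with neither the coarse-graining assumption nor the ansatz. The fields next to the slow bonds vary on the scale $T$, and this changes the answer.

Our proof uses several known ideas:

- the spin representation of the SSEP and its rotational symmetry [4,13];
- the negative dependence of symmetric exclusion [14,15];
- exponential weights on excitations above a moving product state, as used for mean-field bosons [16];
- block averaging, from the theory of hydrodynamic limits [17].

The main step is that a one-sided estimate at small *complex* fugacity determines the scgf at every real fugacity.

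Sec. II states the results. Sec. III reduces the problem to one inequality, Sec. IV analyses the hydrodynamic equation, and Sec. V proves the inequality. Sec. VI treats the phase transition, and Sec. VII concludes.

## II. The model and a summary of results

Particles hop on $\mathbb Z$ with exclusion. The symmetric rate $c_{ij}$ equals $\gamma=\Gamma/L$ on the bonds $(0,1),\dots,(\ell-1,\ell)$ and $1$ on all other bonds. Throughout, $L=\sqrt T$. Initially the sites are independently occupied, with density $\rho_a$ for $i\le0$ and $\rho_b$ for $i\ge1$.

Let $Q_T$ be the net flux across $(0,1)$ up to time $T$. Moving the wall or the measuring bond by finitely many sites changes $Q_T$ by a bounded amount, so this convention is equivalent to that of [1]. We study

$$\mu(\lambda)=\lim_{T\to\infty}\frac1{\sqrt T}\log\langle e^{\lambda Q_T}\rangle ,\qquad \omega=(e^\lambda-1)\rho_a(1-\rho_b)+(e^{-\lambda}-1)\rho_b(1-\rho_a).\tag{1}$$

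As in [1], $R_\ell(\omega)$ is the top eigenvalue of the tilted generator for $\ell$ unit-rate bonds between two reservoirs [3]. It is analytic at $0$, with $R_\ell(0)=0$ and $R_\ell'(0)=1/\ell$. For example, $R_1=\omega$ and $R_2=\sqrt{1+\omega}-1$. We need only its Taylor coefficients, which follow from finite-dimensional perturbation theory.

The formula proposed in [1] is

$$\mu_{\rm add}=\min_{z_a,z_b}\Big\{R_{\rm si}(\sinh^2z_a)+\Gamma R_\ell\big(\sinh^2(z_a+z_b-\operatorname{arcsinh}\sqrt\omega)\big)+R_{\rm si}(\sinh^2z_b)\Big\},\tag{2}$$

where $R_{\rm si}(\omega)=2\omega/\sqrt\pi+O(\omega^2)$ is the semi-infinite scgf.

### A. The scgf for any number of slow bonds

Define

$$\xi=\frac{\sqrt{1+\omega}-1}{\sqrt{1+\omega}+1},\qquad \Omega(y)=\frac{4y}{(1-y)^2},\qquad \kappa(y)=2\Gamma\,\frac{1+y}{1-y}\,R_\ell'(\Omega(y)).\tag{3}$$

Then $\omega=\Omega(\xi)$, and every real $\lambda$ gives $|\xi|<1$. At half filling, $\xi=\tanh^2(\lambda/4)$. We write $b=\kappa(0)=2\Gamma/\ell$.

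For a function $f(x,t)$ on $[0,\infty)\times[0,1]$, let $\tilde f(x,t)=f(x,1-t)$. Consider

$$f_t=f_{xx}+\frac{2\xi\,\tilde f\,f_x^2}{1-\xi f\tilde f},\qquad f(x,0)=1,\qquad f_x(0,t)=\kappa(y(t))\,f(0,t),\tag{4}$$

where $y(t)=\xi f(0,t)f(0,1-t)$. At $\xi=0$ the solution is

$$f_0=\operatorname{erf}\Big(\frac{x}{2\sqrt t}\Big)+e^{bx+b^2t}\operatorname{erfc}\Big(\frac{x}{2\sqrt t}+b\sqrt t\Big).$$

**Theorem 1.** *Let $\Gamma>0$ and $\ell\ge1$. For small complex $\xi$, problem (4) has a unique solution near $f_0$, and it is analytic in $\xi$. Set*

$$A(\xi)=2\Gamma R_\ell\big(\Omega(y(0))\big)-\Gamma\int_0^1R_\ell\big(\Omega(y(t))\big)\,dt=\sum_{n\ge1}a_n\xi^n .\tag{5}$$

*Then $0\le a_n\le na_1$. For all $\rho_a,\rho_b\in[0,1]$ and all real $\lambda$, the limit (1) exists and*

$$\mu(\lambda)=\sum_{n\ge1}a_n\xi^n .\tag{6}$$

Since $\mu$ is finite and analytic on $\mathbb R$, the Gärtner–Ellis theorem gives a large deviation principle for $Q_T/\sqrt T$. Its speed is $\sqrt T$ and its rate function is the Legendre transform of $\mu$.

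*Remark 1:* Each $a_n$ is a finite combination of heat-kernel integrals, generated by the recursion in Sec. IV A. Truncating (6) after $m$ terms gives an error of at most $a_1(m+1)|\xi|^{m+1}/(1-|\xi|)^2$. The first two coefficients are

$$a_1=\frac4{\sqrt\pi}-\frac2b\big(1-e^{b^2}\operatorname{erfc}b\big),\tag{7}$$

$$a_2=\int_0^\infty\!\big(1-f_0(x,1)^2\big)dx-2\int_0^1\!\!\int_0^\infty\!\tilde f_0^2(\partial_xf_0)^2dx\,dt+\kappa'(0)\int_0^1\!(f_0\tilde f_0)^2\big|_{x=0}\,dt,\tag{8}$$

with $\kappa'(0)=2b+8\Gamma R_\ell''(0)$. They give $\mu=\frac{a_1}4\omega+\frac{a_2-2a_1}{16}\omega^2+O(\omega^3)$.

*Remark 2:* Minimizing the quadratic part of (2) gives the slope $(\sqrt\pi+\ell/\Gamma)^{-1}$ at $\omega=0$. We prove in Sec. IV C that

$$\frac{a_1}{4}>\frac1{\sqrt\pi+\ell/\Gamma}\qquad\text{for all }\Gamma>0,\ \ell\ge1 .\tag{9}$$

So (2) is never exact, although it can be close: at $b=1$ the two sides are about $0.278$ and $0.265$. For $\ell=1$, (7) reproduces the equilibrium variance of [8], where this discrepancy is therefore already implicit.

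### B. A transition in the probability of zero current

Take $\ell=1$, $\rho_a=1$ and $\rho_b=0$. Then $\operatorname{Prob}(Q_T=0)$ is the generating function at the endpoint $\omega=-1$. Let $\mathcal K$ be the operator on $L^2[0,1]$ with kernel $(\pi|t-s|)^{-1/2}$, and set $\Gamma_c=1/\|\mathcal K\|$.

**Theorem 2.** *If $\Gamma\le\Gamma_c$, then $T^{-1/2}\log\operatorname{Prob}(Q_T=0)\to-\Gamma$. If $\Gamma>\Gamma_c$, then $\liminf T^{-1/2}\log\operatorname{Prob}(Q_T=0)>-\Gamma$.*

Below the threshold, the cheapest way to have no net current is for nothing to cross the bond. Above it, histories in which particles cross and return are exponentially more likely.

*Remark 3:* A constant test function and the largest row integral of the kernel give

$$0.626<\sqrt{\pi/8}\le\Gamma_c\le3\sqrt\pi/8<0.665 .$$

At $\omega=-1$ and $z_a=z_b=z$, the bracket in (2) is $-\Gamma+4(\pi^{-1/2}-\Gamma)z^2+O(z^4)$. The ansatz would thus place the instability at $\pi^{-1/2}\approx0.564$, outside this interval.

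A stationary analogue of the transition is the closing of transmission channels by a tunnel barrier [19]. For the return probability without a slow bond, see [4,20].

## III. Reduction to an inequality at small complex fugacity

### A. Stirring

Give each bond a Poisson clock of rate $c_{ij}$, and exchange the contents of its two sites when the clock rings. At time $T$ the content of site $i$ is at a random site $\pi(i)$.

Let $N$ be the number of $i\le0$ with $\pi(i)\ge1$. Equally many contents have crossed the other way. Averaging over the initial occupations gives

$$\langle e^{\lambda Q_T}\rangle=\Big\langle\big[(1-\rho_a+\rho_ae^\lambda)(1-\rho_b+\rho_be^{-\lambda})\big]^N\Big\rangle=\langle(1+\omega)^N\rangle=:Z_T .$$

The number $N$ is at most the number of rings of the bond $(0,1)$, which is Poisson with mean $\Gamma L$. It is determined by tracing finitely many contents back in time. So $Z_T$ is the locally uniform limit, as $M\to\infty$, of the same quantity in the closed box $\Lambda=\{-M,\dots,\ell+M\}$.

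We work in this box and let $M\to\infty$ at fixed $L$. Terms produced at its two far ends vanish in this limit and are omitted.

### B. Analyticity

We use the following theorem [14,15]. Symmetric exclusion on a finite graph, with any symmetric rates and a deterministic initial state, has a strongly Rayleigh law at all times. In particular:

- **(R1)** The number of particles in any set is distributed as a sum of independent Bernoulli variables.
- **(R2)** After reweighting the law by $e^{h\cdot\eta}$ with any real $h$, distinct occupation variables have non-positive covariance.

Apply (R1) to the step initial state, for which the number of particles on the right is $N$. It gives $Z_T=\prod_j(1+\omega\sin^2\vartheta_j)$ for some real angles $\vartheta_j$. For $\omega=\Omega(\xi)$ and $|\xi|<1$,

$$\log(1+\omega\sin^2\vartheta)=\log\frac{1-2\xi\cos2\vartheta+\xi^2}{(1-\xi)^2}=\sum_{n\ge1}\frac4n\sin^2(n\vartheta)\,\xi^n .$$

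Since $|\sin n\vartheta|\le n|\sin\vartheta|$, the function $A_T(\xi)=L^{-1}\log Z_T=\sum_na_n(T)\xi^n$ satisfies

$$0\le a_n(T)\le n\,a_1(T),\qquad a_1(T)=4\langle N\rangle/L\le4\Gamma .\tag{10}$$

These bounds survive $M\to\infty$. They show that $\{A_T\}$ is a normal family on the unit disc.

It now suffices to prove that

$$\limsup_{T\to\infty}\operatorname{Re}A_T(\xi)\le\operatorname{Re}A(\xi)\qquad\text{for all small complex }\xi .\tag{11}$$

Indeed, let $A_\infty$ be any limit point of $A_T$. By (11), the harmonic function $\operatorname{Re}(A_\infty-A)$ is non-positive near $0$, and it vanishes at $0$. The maximum principle gives $A_\infty=A$ near $0$. The limit point is therefore unique, and (10) gives (6) and the bounds on $a_n$.

### C. Spin representation

Put a space $\mathbb C^2$ on each site. Let $P_{ij}$ exchange two sites, and let $H=\sum c_{ij}(P_{ij}-1)$, summed over bonds. For the product vector $|z\rangle=\otimes_i(1,z_i)^{\sf T}$ and the covector $\langle w|=\otimes_i(1,w_i)$,

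$$\langle w|e^{TH}|z\rangle=\Big\langle\prod_i(1+z_iw_{\pi(i)})\Big\rangle .$$

Let $r^2=\xi$. Choose $(z_i,w_i)=(r,-r)$ for $i\ge1$ and $(-r,r)$ for $i\le0$. The product is then $(1-\xi)^{|\Lambda|-2N}(1+\xi)^{2N}$, so

$$Z_T=(1-\xi)^{-|\Lambda|}\,\langle w|e^{TH}|z\rangle .\tag{12}$$

## IV. The hydrodynamic equation

### A. Solution and recursion

Let $\mathsf h_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The heat kernel on the half-line with boundary condition $u_x=bu$ is

$$\mathcal G(x,x',t)=\mathsf h_t(x-x')+\mathsf h_t(x+x')-2b\int_0^\infty e^{-bs}\,\mathsf h_t(x+x'+s)\,ds .$$

Set $F=2\xi\tilde ff_x^2/(1-\xi f\tilde f)$ and $B=(\kappa(y)-b)f(0,t)$. Then (4) reads

$$f=f_0+\int_0^tds\Big[\int_0^\infty\mathcal G(x,x',t-s)F(x',s)\,dx'-\mathcal G(x,0,t-s)B(s)\Big].\tag{13}$$

We use the norm $\sup e^x(|u|+|u_x|)$ on continuous functions $u$ whose $x$-derivative is continuous except at $(0,0)$. The function $f_0-1$ has finite norm. We also have

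$$|\mathcal G|\le2\mathsf h_t(x-x'),\qquad|\mathcal G_x|\le|\mathsf h_t'(x-x')|+|\mathsf h_t'(x+x')|+2b\,\mathsf h_t(x+x'),$$

and $\int_0^1|\mathsf h_t'(x)|\,dt=\frac12\operatorname{erfc}(x/2)$ for $x>0$. So the integral term in (13) has norm at most $C(\sup e^x|F|+\sup|B|)$.

Both $F$ and $B$ are analytic in $(f,\xi)$ and of order $\xi$. For small $\xi$, (13) is therefore a contraction on the unit ball around $f_0$, and its fixed point $f=\sum_n\xi^nf_n$ is analytic. The order-$\xi^n$ parts of $F$ and $B$ contain only $f_0,\dots,f_{n-1}$. Thus (13) is an explicit recursion for $f_n$.

The usual parabolic bootstrap [21] applies on regions invariant under $t\to1-t$. It shows that $f$ is smooth on $(0,\infty)\times[0,1]$ and on $[0,\infty)\times(0,1)$. Its derivatives decay exponentially in $x$, locally uniformly in $t\in(0,1)$.

### B. The action as a boundary term

Put $z=rf$, $w=-r\tilde f$ and $p=w/(1+zw)$. Then

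$$z_t=z_{xx}-2pz_x^2,\qquad -w_t=w_{xx}-\frac{2zw_x^2}{1+zw}.\tag{14}$$

At $x=0$ we have $zw=-y$, $z_x=\kappa z$ and $w_x=\kappa w$. Write $V(t)=\Gamma R_\ell(\Omega(y(t)))$. We claim that (5) equals

$$A=2\int_0^\infty\log\frac{1-\xi f(x,1)}{1-\xi}\,dx+\int_0^1dt\Big[2\int_0^\infty p^2z_x^2\,dx+2pz_x\big|_{x=0}+V\Big].\tag{15}$$

Let $\mathsf e=z_xw_x/(1+zw)^2$. Since $p_x=(w_x-w^2z_x)/(1+zw)^2$, (14) gives

$$-pz_t-\mathsf e=p^2z_x^2-\partial_x(pz_x),\qquad p_xz_t-p_tz_x=\partial_x\mathsf e .\tag{16}$$

Define

$$\chi(x)=\log\frac{1-\xi f(x,1)}{1-\xi}-\int_0^1pz_t\,dt .$$

By the first identity in (16), the right side of (15) is $2\int_0^\infty(\chi-\int_0^1\mathsf e\,dt)\,dx+\int_0^1V\,dt$.

Now differentiate $\chi$ and integrate by parts in $t$. We have $z_x=0$ at $t=0$ and $w_x=0$ at $t=1$, so the second identity in (16) gives $\chi'=-\int_0^1\partial_x\mathsf e\,dt$. Hence $\chi+\int_0^1\mathsf e\,dt$ is constant in $x$. The constant is zero because the $x$-integrals converge. The right side of (15) is thus $-4\iint\mathsf e+\int_0^1V\,dt$.

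Next, differentiate $\int\mathsf e\,dx$ in time and integrate by parts in $x$. The bulk terms cancel by (14), which leaves

$$\frac d{dt}\int_0^\infty\mathsf e\,dx=\frac{\kappa(y)\,y'}{(1-y)^2}=\frac12V'(t).$$

As $t\to0$, $\int\mathsf e\,dx\to0$ by dominated convergence. Therefore $2\int\mathsf e\,dx=V(t)-V(0)$. The right side of (15) equals $2V(0)-\int_0^1V\,dt$, which is (5).

### C. The first coefficients and the failure of additivity

The boundary terms in (15) combine to

$$V-\frac{2y\kappa(y)}{1-y}=-\kappa'(0)y^2+O(y^3).$$

At first order, $a_1=2\int(1-f_0(x,1))\,dx=2b\int_0^1f_0(0,t)\,dt$, which is (7).

At second order we need the integral of $f_1$. Using (13) and $\int\mathcal G(x,x',t)\,dx=f_0(x',t)$, it is

$$\int_0^\infty f_1(x,1)\,dx=2\iint\tilde f_0^2(\partial_xf_0)^2-\kappa'(0)\int_0^1(f_0\tilde f_0)^2\big|_{x=0}\,dt .$$

Inserting this in (15) gives (8).

For (9), set $c=\sqrt\pi\,b$ and

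$$E(b)=e^{b^2}\operatorname{erfc}b-1+\frac{4c}{\pi(2+c)} .$$

The difference between the two sides of (9) is $E/(2b)$. Direct differentiation gives

$$\frac{d}{db}\big(e^{-b^2}E\big)=\frac{2c^2e^{-b^2}}{\pi^{3/2}(2+c)^2}\big[(3\pi-8)-(4-\pi)c\big].$$

So $e^{-b^2}E$ first increases and then decreases. It vanishes at $b=0$ and as $b\to\infty$, so it is positive for all $b>0$. This proves (9).

## V. Coarse-graining in the presence of slow bonds

This section proves (11), with $A$ in the form (15). Put $\varepsilon=|r|$. A dot denotes the derivative in microscopic time $\tau=Tt$. Constants $C$ depend only on $\Gamma$ and $\ell$.

The symbol $o(1/L)$ means a quantity bounded by $c_L(t)/L$, where $c_L$ is uniformly bounded and tends to zero for each $t\in(0,1)$. Its integral over $\tau\in[0,T]$ is $o(L)$.

### A. A moving frame

Call the sites $1,\dots,\ell-1$ *inner*. All other sites, and all unit-rate bonds, are *bulk*. The end sites $0$ and $\ell$ are also denoted by $-$ and $+$.

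Label the bulk site $\ell+k$ by $k\ge0$. Let $z_k,w_k$ be the averages of $z,w$ over the cell $[k/L,(k+1)/L]$. The mirror site $-k$ carries $(-z_k,-w_k)$. The two half-lines are treated identically, so we write formulas for the right one.

With $J_k=L^{-1}z_x(k/L,t)$ and a bar for the cell average, (14) gives

$$\dot z_k=J_{k+1}-J_k-2L^{-2}\,\overline{(pz_x^2)}_k ,\tag{17}$$

and there is a similar equation for $w_k$. The quantities $J_k$, $z_{k+1}-z_k$ and $w_{k+1}-w_k$ are bounded by $C\varepsilon e^{-k/L}/L$.

On each bulk site define

$$g_i=(1+z_iw_i)^{-1/2}\begin{pmatrix}1&-w_i\\ z_i&1\end{pmatrix},\qquad\det g_i=1 .$$

Let $G=W\otimes\bigotimes_ig_i$, where $W=1+O(\varepsilon)$ acts on the inner sites and is chosen in Sec. V D. Write $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$, $\hat n=\sigma^+\sigma^-$ and $\hat{\mathcal N}=\sum_{i\in\Lambda}\hat n_i$. The state with all sites in $|0\rangle$ is called the vacuum.

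With $|z\rangle$ the initial vector of (12), define $\Psi(\tau)=e^{-t\hat{\mathcal N}}G^{-1}e^{\tau H}|z\rangle$. Then $\dot\Psi=\mathcal H\Psi$, where

$$\mathcal H=-\hat{\mathcal N}/L^2+e^{-t\hat{\mathcal N}}\big(G^{-1}HG-G^{-1}\dot G\big)e^{t\hat{\mathcal N}} .$$

The conjugation by $e^{-t\hat{\mathcal N}}$ fixes each $P_{ij}$ and multiplies each $\sigma^\pm$ by $e^{\mp t}$. It changes only constants below, so we suppress it.

For a unit vector $\Psi$, brackets now denote $\langle X\rangle=\Psi^\dagger X\Psi$. Set

$$n_i=\langle\hat n_i\rangle,\qquad\mathcal N=\sum_in_i,\qquad d_{ij}=\langle1-P_{ij}\rangle=\tfrac12\|(1-P_{ij})\Psi\|^2 .$$

Let $D$ and $d_*$ be the sums of $d_{ij}$ over the bulk bonds and the slow bonds. Let $\mathcal Q=D+\gamma d_*+\mathcal N/L^2$. We will show that, uniformly in $\Psi$,

$$\operatorname{Re}\langle\mathcal H\rangle\le\operatorname{Re}\mathcal E-(\tfrac12-C\varepsilon)\,\mathcal Q+o(1/L)\tag{18}$$

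for an explicit scalar $\mathcal E(\tau)$.

### B. Block estimates

Let $I$ be a block of $m$ consecutive bulk sites. Let $D_I$ be the part of $D$ inside it, and $\bar n_I$ the mean of $n_i$ over it. For $i,j\in I$, writing $P_{ij}$ as a product of neighbour exchanges gives

$$|\sqrt{n_i}-\sqrt{n_j}|\le\|(1-P_{ij})\Psi\|\le C\sqrt{mD_I}.\tag{19}$$

Taking $m=\lceil L\rceil$ and averaging over $j$ shows that every bulk site satisfies

$$n_i/L\le C\mathcal Q .\tag{20}$$

If an operator $Y$ acts outside $I$ and $i\in I$, then

$$|\langle\sigma_i^+Y\rangle|\le\|Y^\dagger\Psi\|\,(\bar n_I+1/m)^{1/2}+C\|Y\|\sqrt{mD_I}.\tag{21}$$

To see this, use $\sigma_j^+=P_{ij}\sigma_i^+P_{ij}$ and (19) to replace $\sigma_i^+$ by its block average $\bar\sigma^+$. This costs the last term. Then apply Cauchy–Schwarz together with

$$\|\bar\sigma^+\Psi\|^2=\|\bar\sigma^-\Psi\|^2+\langle[\bar\sigma^-,\bar\sigma^+]\rangle\le\bar n_I+1/m .$$

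The bound (21) also holds for the adjoint operator. In the rest of this section, $m=\lceil\sqrt L\,\rceil$.

### C. Bulk bonds

For a bulk bond $(i,j)$, let

$$u=g_i^{-1}g_j=\frac{1}{\sqrt{(1+z_iw_i)(1+z_jw_j)}}\begin{pmatrix}1+w_iz_j&w_i-w_j\\ z_j-z_i&1+z_iw_j\end{pmatrix}.$$

Then $G^{-1}P_{ij}G=(u\otimes u^{-1})P_{ij}$. Computing the vacuum row and column of this operator gives

$$\begin{aligned}G^{-1}(P_{ij}-1)G={}&(P_{ij}-1)+u_{01}u_{10}+\big(u_{10}u_{11}\sigma_i^+-u_{00}u_{01}\sigma_i^-\big)+\big(u_{01}u_{11}\sigma_j^--u_{00}u_{10}\sigma_j^+\big)\\&-u_{10}^2\sigma_i^+\sigma_j^+-u_{01}^2\sigma_i^-\sigma_j^-+\mathcal R_{ij},\end{aligned}\tag{22}$$

where $\mathcal R_{ij}$ annihilates the two-site vacuum from both sides.

Write $u=e^X$, so that $\|X\|\le C\varepsilon/L$. The part of $\mathcal R_{ij}$ that is linear in $X$ is

$$(X_i-X_j)P_{ij}-X_{10}(\sigma_i^+-\sigma_j^+)+X_{01}(\sigma_i^--\sigma_j^-).$$

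This operator is odd under conjugation by $P_{ij}$. It therefore only connects the singlet, whose weight is $d_{ij}/2$, to non-vacuum triplet states. The rest of $\mathcal R_{ij}$ is $O(\|X\|^2)$. Hence

$$|\langle\mathcal R_{ij}\rangle|\le\frac{C\varepsilon}L\sqrt{d_{ij}(n_i+n_j)}+\frac{C\varepsilon^2}{L^2}(n_i+n_j),$$

and the sum over bonds is at most $C\varepsilon\mathcal Q$.

For the pair terms on the bond $(k,k+1)$, use (21) with $Y=\sigma_k^+$ and $I_k=\{k+1,\dots,k+m\}$. Their coefficients are at most $C\varepsilon^2e^{-2k/L}/L^2$. Also $\sum_k\bar n_{I_k}\le\mathcal N$ and $\sum_kD_{I_k}\le mD$. Their total is thus at most

$$C\varepsilon^2\Big(\frac{\mathcal N}{L^2}+\frac1{mL}+\frac{m\sqrt D}{L^{3/2}}\Big)\le C\varepsilon^2\mathcal Q+o(1/L).$$

### D. Slow bonds

Let $H_*=\sum_{k=1}^\ell(P_{k-1,k}-1)$, and let $S_\pm=g_\pm|0\rangle\langle0|g_\pm^{-1}$. Conjugate $H_*$ by $g_-\otimes g_+$ and take the vacuum matrix element on the two end sites. For $\ell\ge2$ this leaves the operator

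$$K=(S_-^{(1)}-1)+\sum_{k=2}^{\ell-1}(P_{k-1,k}-1)+(S_+^{(\ell-1)}-1)$$

on the inner sites, where superscripts give the site acted on. For $\ell=1$ it leaves the number $K=\operatorname{tr}(S_-S_+)-1$.

The spectrum of $K$ depends only on

$$\Omega_*=\operatorname{tr}(S_-S_+)-1=\frac{(1+z_+w_-)(1+z_-w_+)}{(1+z_+w_+)(1+z_-w_-)}-1 .$$

Indeed, two pairs of rank-one projectors with the same $\Omega_*\notin\{0,-1\}$ are simultaneously conjugate. The remaining values follow by continuity.

The tilted generator of the open chain has the same form as $K$, with

$$S_-=(1-\rho_a,\rho_ae^\lambda)^{\sf T}(1,e^{-\lambda}),\qquad S_+=(1-\rho_b,\rho_b)^{\sf T}(1,1),\qquad\Omega_*=\omega .$$

At $\varepsilon=0$, the vacuum is the unique zero mode of $K$. For small $\varepsilon$, the eigenvalue of $K$ near zero is therefore $R_\ell(\Omega_*)$.

Choose $W=1+O(\varepsilon)$, analytic in $(z_+,w_+)$, so that the vacuum is both the left and the right eigenvector of $W^{-1}KW$ for this eigenvalue. By (17) and the continuity of $z_x$ and $w_x$, we have $W^{-1}\dot W=o(1/L)$.

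For any $2\times2$ matrix $O$ that does not depend on $z$ or $w$,

$$(g^{-1}Og)_{10}=(1+zw)\,\partial_w(g^{-1}Og)_{00},\qquad(g^{-1}Og)_{01}=(1+zw)\,\partial_z(g^{-1}Og)_{00}.$$

By first-order perturbation theory, the amplitude with which $\gamma G^{-1}H_*G$ excites only the site $+$ from the vacuum is $\gamma(1+z_+w_+)\,\partial_{w_+}R_\ell(\Omega_*)$. At $(z_-,w_-)=(-z_+,-w_+)$ we have $\Omega_*=\Omega(-z_+w_+)$, and this amplitude equals

$$-\frac{\kappa(-z_+w_+)\,z_+}{L(1+z_+w_+)}=-\frac{J_0}{1+z_+w_+}+O(L^{-2}).\tag{23}$$

The last step is the boundary condition in (4). The other three one-site amplitudes are analogous. We can now write

$$G^{-1}H_*G=H_*+R_\ell(\Omega_*)+(\text{terms linear in }\sigma_\pm^+,\sigma_\pm^-)+\mathcal R_*,\qquad\|\mathcal R_*\|\le C\varepsilon .$$

View the sites $0,\dots,\ell$ as three factors: the two ends and the inner block. By construction, $\mathcal R_*$ connects the vacuum only to states in which at least two factors are excited.

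Let $n_*$ be the probability that these sites are not in the vacuum. The kernel of the non-negative operator $-H_*+\hat n_-$ is spanned by the vacuum, so $n_*\le C(d_*+n_-)$. The block of $\mathcal R_*$ between non-vacuum states contributes at most $C\varepsilon n_*$.

The vacuum column of $\mathcal R_*$ can be written as $\sigma_-^+Y_1+\sigma_+^+Y_2$. Here $Y_1$ acts on the sites $1,\dots,\ell$ and $Y_2$ acts on the sites $0,\dots,\ell-1$. Each has norm $O(\varepsilon)$ and range orthogonal to the vacuum, so $\|Y_{1,2}^\dagger\Psi\|\le C\varepsilon\sqrt{n_*}$. The vacuum row has the adjoint form. Applying (21) on the two half-lines, and then (20), gives

$$\gamma|\langle\mathcal R_*\rangle|\le C\varepsilon\Big(\mathcal Q+\frac1{mL}+\frac m{L^2}\Big)=C\varepsilon\mathcal Q+o(1/L).$$

### E. The time derivative and the linear terms

On a bulk site,

$$-g^{-1}\dot g=-\frac\beta2+\beta\hat n-\frac{\dot z\,\sigma^+-\dot w\,\sigma^-}{1+zw},\qquad\beta=\frac{w\dot z-z\dot w}{1+zw}.$$

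Insert (17) and its analogue for $w$ into $\sum_k\beta_kn_k$, and sum by parts. By (19), $|n_k-n_{k-1}|\le C\sqrt{d_{k-1,k}(n_k+n_{k-1})}$. The boundary term is controlled by (20). Together these give $|\sum_k\beta_kn_k|\le C\varepsilon^2\mathcal Q$.

Now collect the coefficient of $\sigma_k^+$ from (22), (23) and the time derivative. After multiplication by $1+z_kw_k$, it is

$$\sum_{j}\big[(z_j-z_k)-p_j(z_j-z_k)^2\big]-\dot z_k-\delta_{k0}\big(J_0+O(L^{-2})\big)=\theta_{k+1}-\theta_k+\theta_k' .$$

Here $j$ runs over the bulk neighbours of $k$. We have set $\theta_0=0$ and $\theta_k=z_k-z_{k-1}-J_k$ for $k\ge1$. By (17), $\theta_k'$ is the difference between two discretizations of $2L^{-2}pz_x^2$, apart from an $O(L^{-2})$ term at $k=0$.

Continuity and exponential decay of $z_x$ give $\sum_k|\theta_k|^2=o(1/L)$ and $\sum_k|\theta_k'|=o(1/L)$. Sum by parts once more, using $|\langle\sigma_k^+-\sigma_{k-1}^+\rangle|\le C\sqrt{d_{k-1,k}}$. These terms then contribute at most $D/8+o(1/L)$. The $\sigma^-$ terms are handled in the same way, with the second equation in (14).

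The operators $P_{ij}-1$, $\gamma H_*$ and $-\hat{\mathcal N}/L^2$ together contribute exactly $-\mathcal Q$. This proves (18), with

$$\mathcal E=\sum_{\text{bulk bonds}}u_{01}u_{10}+\gamma R_\ell(\Omega_*)-\frac12\sum_{\text{bulk sites}}\beta_i .$$

### F. Scaled cumulant generating function

For small $\varepsilon$, (18) gives

$$\log\|\Psi(T)\|\le\log\|\Psi(0)\|+\operatorname{Re}\int_0^T\mathcal E\,d\tau+o(L).$$

On each bulk site, $g^{-1}(1,z)^{\sf T}=(1+zw)^{1/2}|0\rangle$ and $(1,w)g=(1+zw)^{1/2}\langle0|$. The inner sites contribute bounded factors. We also have

$$\frac\beta2+\frac12\frac{d}{d\tau}\log(1+zw)=p\dot z .$$

Therefore (12) gives

$$\log|Z_T|\le\operatorname{Re}\Big\{\sum_{\text{bulk}}\log\frac{(1+z_iw_i)(T)}{1-\xi}+\int_0^T\!d\tau\Big[\sum_{\text{bonds}}u_{01}u_{10}-\sum_{\text{bulk}}p_i\dot z_i+\gamma R_\ell(\Omega_*)\Big]\Big\}+o(L).$$

On each half-line, $L\sum u_{01}u_{10}\to-\int\mathsf e\,dx$. By (17) and summation by parts,

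$$-L\sum_kp_k\dot z_k\to pz_x\big|_{x=0}+\int_0^\infty(p_xz_x+2p^2z_x^2)\,dx .$$

Both sequences are bounded uniformly in $t$. Since $p_xz_x=\mathsf e-p^2z_x^2$, the expression in braces, divided by $L$, converges to (15). This proves (11) and Theorem 1. ∎

## VI. The probability of zero current

Let $\ell=1$. We now take the domain wall as the vacuum, and call holes on the left and particles on the right *excitations*. Then $\operatorname{Prob}(Q_T=0)=\langle0|e^{TH}|0\rangle$. The bulk operators $P_{ij}$ keep their form, while on the slow bond

$$P_{01}=\sigma_-^+\sigma_+^++\sigma_-^-\sigma_+^-+\hat n_-+\hat n_+-2\hat n_-\hat n_+ .$$

The slow clock never rings with probability $e^{-\Gamma L}$, so $\operatorname{Prob}(Q_T=0)\ge e^{-\Gamma L}$.

Label each half-line by $k=0,\dots,M$. Let $\Delta$ be its Laplacian with reflecting ends, and let $q(\tau)=(e^{\tau\Delta})_{00}$, a decreasing function. As $M\to\infty$, uniformly on $[0,T]$,

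$$q(\tau)\to\frac2\pi\int_0^2e^{-\tau s^2}\sqrt{1-s^2/4}\,ds\le(\pi\tau)^{-1/2}.$$

Let $\mathcal K_L$ have kernel $Lq(T|t-s|)$. For large enough $M$, this kernel is at most $(1+1/L)$ times that of $\mathcal K$. It also converges pointwise as $L\to\infty$, so $\mathcal K_L\to\mathcal K$ in norm by Young's inequality.

For a rate $\gamma'=\Gamma'/L$ and a constant $c_0$, we use the linear system

$$\dot z=\Delta z+\gamma'\phi\,\delta_{k0},\qquad-\dot w=\Delta w+\gamma'\phi\,\delta_{k0},\qquad\phi=z_0+w_0,\qquad z(0)=w(T)=c_0 .\tag{24}$$

It is equivalent to $\phi=2c_0+\Gamma'\mathcal K_L\phi$.

### A. Below the threshold

Take $\Gamma<\Gamma'<\Gamma_c$ and $c_0=1$. The operator $\mathcal K$ is compact with a positive kernel, and $\mathcal K^2$ maps $L^2$ into $C[0,1]$. Its top eigenfunction is therefore continuous and strictly positive. Comparison with this eigenfunction bounds the Neumann series for $\phi$, uniformly in large $L$.

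It follows that $1\le z,w\le C$. The maximum principle bounds their lattice gradients by $C/L$.

Put $\alpha_k=\frac12\log(w_k/z_k)$ on both half-lines, and define $\delta$ by $e^{2\delta}=\Gamma'/\Gamma$. Consider

$$\Psi=e^{\sum_i(\alpha_i-\delta t)\hat n_i}\,e^{\tau(H+\gamma)}|0\rangle .$$

We use the notation of Sec. V for the normalized vector, and set $v_i=\sqrt{n_i}$. Since $|\langle\sigma_i^+\sigma_j^-\rangle|\le v_iv_j$,

$$\frac d{d\tau}\log\|\Psi\|\le-\frac{\delta\mathcal N}{L^2}+\mathcal B+\gamma\big[n_-+n_++2\cosh(2\alpha_0-2\delta t)\,|\langle\sigma_-^+\sigma_+^+\rangle|\big],\tag{25}$$

where

$$\mathcal B=\sum_i\dot\alpha_in_i-D+2\sum_{\text{bulk bonds}}\big(\cosh(\alpha_i-\alpha_j)-1\big)v_iv_j .$$

Inserting (24) and completing squares gives the identity

$$\mathcal B=-\gamma'(1+\cosh2\alpha_0)(n_-+n_+)-\mathcal S,$$

$$\mathcal S=\sum_{\text{bulk bonds}}\big[d_{ij}-(v_i-v_j)^2\big]+\frac12\sum_{i\to j}\Big(\sqrt{\tfrac{w_j}{w_i}}\,v_i-\sqrt{\tfrac{z_i}{z_j}}\,v_j\Big)^2 .$$

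The last sum runs over both orientations of each bulk bond.

Cauchy–Schwarz gives $\langle\hat n_i\hat n_j\rangle+|\langle\sigma_i^+\sigma_j^-\rangle|\le v_iv_j$, which implies $d_{ij}\ge(v_i-v_j)^2$. So $\mathcal S\ge0$. The gradient bounds also give $\mathcal S\ge D/2-C\mathcal N/L^2$. A convex combination of these two bounds yields $\mathcal S+\delta\mathcal N/L^2\ge cD$ for some $c>0$.

By (19) and (21), for any block length $m$,

$$|\langle\sigma_-^+\sigma_+^+\rangle|\le\tfrac12(n_-+n_+)+m^{-1/2}+C\sqrt{mD}.$$

Moreover, $\gamma\big(1+\cosh(2\alpha_0-2\delta t)\big)\le\gamma'(1+\cosh2\alpha_0)$. The right side of (25) is therefore at most

$$-cD+\frac CL\big(m^{-1/2}+\sqrt{mD}\big)\le C\Big(\frac1{L\sqrt m}+\frac m{L^2}\Big).$$

Choose $m=\lceil L^{2/3}\rceil$. Then

$$e^{\Gamma L}\operatorname{Prob}(Q_T=0)=\langle0|\Psi(T)\rangle\le e^{CL^{2/3}},$$

which proves the claim for $\Gamma<\Gamma_c$.

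For $\Gamma=\Gamma_c$, compare with a smaller value $\Gamma''$. The likelihood ratio of the two slow clocks has $s$-th moment

$$\exp\big\{L\big[\Gamma''\big((\Gamma_c/\Gamma'')^s-1\big)-s(\Gamma_c-\Gamma'')\big]\big\}.$$

Apply Hölder's inequality, then let $\Gamma''\uparrow\Gamma_c$ and finally $s\to\infty$.

### B. A lower bound from negative dependence

The next inequality is a continuous-time relative of the capacity bounds for stable polynomials [18]. Write $\psi(j|a)=j\log(j/a)-j+a$.

Let $\rho(\tau)$ be a $C^1$ path of densities in the box. Assume that it starts and ends at the initial configuration $\eta_0$, and that $0<\rho_i<1$ in between. Let $j_{ik}\ge0$ be flows with $\dot\rho_k=\sum_i(j_{ik}-j_{ki})$. Then

$$\log\operatorname{Prob}(\eta_T=\eta_0)\ge-\int_0^Td\tau\sum_{i\to k}\psi\big(j_{ik}\,\big|\,c_{ik}\rho_i(1-\rho_k)\big).\tag{26}$$

To prove this, set

$$\Phi_\tau(h)=\log\langle e^{h\cdot\eta_\tau}\rangle,\qquad U(\tau)=\min_h\big[\Phi_\tau(h)-h\cdot\rho(\tau)\big].$$

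For $0<\tau<T$, every configuration with the right particle number has positive probability. So the minimum is attained, and the minimizer is smooth up to an additive constant. The reweighted law at the minimizer has means $\rho$. Therefore

$$\dot U=\sum_{i\to k}\big[c_{ik}(e^{h_k-h_i}-1)\langle\eta_i(1-\eta_k)\rangle_h-j_{ik}(h_k-h_i)\big].$$

The covariance of $\eta_i$ and $\eta_k$ enters with the coefficient $-2c_{ik}(\cosh(h_k-h_i)-1)\le0$. By (R2), dropping it can only decrease the right side. Then $a(e^u-1)-ju\ge-\psi(j|a)$ bounds $\dot U$ below by minus the integrand of (26).

It remains to check the endpoints. Testing with a fixed $h$ and then optimizing gives $\limsup_{\tau\to T}U\le\log\operatorname{Prob}(\eta_T=\eta_0)$.

For small $\tau$, $\rho(\tau)$ is a convex combination of configurations in which $\eta_0$ has weight $1-O(\tau)$. Each other configuration has probability at least a power of $\tau$. Averaging the bound $\Phi_\tau(h)-h\cdot\eta\ge\log\operatorname{Prob}(\eta_\tau=\eta)$ over this combination gives $U\ge-O(\tau|\log\tau|)$. This proves (26).

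### C. Above the threshold

Let $\Gamma>\Gamma_c$. In (24) take $c_0=0$ and $\Gamma'=1/\|\mathcal K_L\|$, which tends to $\Gamma_c$. Let $\phi$ be the positive eigenfunction with $\max\phi=1$.

Hölder's inequality in the eigenvalue equation gives $1\le C\|\phi\|_3$, so $\int_0^1\phi\,dt\ge c$. Since $q$ is decreasing and $Lq(T)\ge c$, it follows that $\phi\ge c$ and $w_0\ge c(1-t)$. The maximum principle gives $0<z,w\le1$ for $0<\tau<T$.

For a small constant $\epsilon>0$, choose the excitation density $\rho_k=\epsilon z_kw_k$ on both half-lines. Choose the bulk flows, and the pair creation and annihilation flows at the slow bond, as

$$j_{ik}=\epsilon z_iw_k-\rho_i\rho_k,\qquad j_+=\epsilon\gamma'w_0^2,\qquad j_-=\epsilon\gamma'z_0^2 .$$

By (24), these satisfy the continuity equation. In particular, $\int j_+\,d\tau=\int j_-\,d\tau$.

In the bulk, use

$$\psi(j|a)=(j-a)^2\int_0^1\frac{(1-s)\,ds}{a+s(j-a)} .$$

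Subtracting $\rho_i\rho_k$ from both $\epsilon z_iw_k$ and $\rho_i$ leaves their difference unchanged. It lowers each of them by a fraction at most $\epsilon$. The cost of one half-line in (26) is thus at most $S_0/(1-\epsilon)$, where

$$S_0=\int_0^T\!d\tau\sum_{i\to k}\psi(\epsilon z_iw_k|\rho_i)=\int_0^T\!d\tau\,\big[j_-+\gamma'\rho_0-(j_+-j_-)\log w_0\big]=O(\epsilon L).$$

To obtain the second form, the continuity equation turns the logarithmic terms into $\sum_k\dot\rho_k\log w_k-(j_+-j_-)\log w_0$. We then integrate by parts in time and use (24).

The slow bond costs, per unit time,

$$\begin{aligned}\psi\big(j_+|\gamma(1-\rho_0)^2\big)+\psi\big(j_-|\gamma\rho_0^2\big)={}&\gamma-2\gamma\rho_0-j_+-j_-+(j_+-j_-)\log(\epsilon w_0^2)\\&-(j_++j_-)\log(\gamma/\gamma')+O(\gamma\epsilon^2).\end{aligned}$$

When we add the two half-lines, the terms in $\log w_0$ cancel, and the multiples of $j_+-j_-$ integrate to zero. So (26) gives

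$$\log\operatorname{Prob}(Q_T=0)\ge-\Gamma L+\int_0^T\!d\tau\,\big[2(\gamma-\gamma')\rho_0+(j_++j_-)\log(\gamma/\gamma')\big]-C\epsilon^2L .$$

Since $j_++j_-\ge\epsilon\gamma'\phi^2/2$, the integral is at least $c\epsilon L$ for large $L$. A small fixed $\epsilon$ completes the proof of Theorem 2. ∎

## VII. Conclusion

We have determined the scgf of the current for the infinite SSEP with any number of slow bonds of rate $\Gamma/\sqrt T$, at all densities and fugacities. The proof starts from the microscopic dynamics and assumes no local equilibrium.

Two features of the picture in [1] are confirmed: the dependence on the single variable $\omega$, and the description of the slow region by $R_\ell$. The time-independent ansatz is not, and (2) must be replaced by (5) and (6). For one slow bond, the probability of zero current has a transition at $\Gamma_c=1/\|\mathcal K\|$.

Some questions remain open. The result (6) is a convergent series, and we have not found a closed form for its sum. We solved (4) only for small $\xi$, which suffices for the scgf but does not give the optimal profiles at large fugacity. Above $\Gamma_c$ we proved a strict inequality without computing the decay rate, and we did not study the transition for $\ell>1$.
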